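\documentclass[leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\pt}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Rapid dissipation of Navier--Stokes flows by external forcing:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandolese and Okabe proved that a force with compact support in space-time, and with a profile prescribed up to a spatial dilation, can remove the leading nonlinear term from the large-time expansion of any small, well-localised Navier--Stokes flow in $\R^n$. We give a short, self-contained proof of their theorem. The force and the flow come from one application of the contraction principle, and a single convolution inequality provides all the estimates for it. No sequence of forced solutions has to be constructed, and no earlier theorem on decay or asymptotic profiles is used.
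\end{abstract}

\section{Introduction}

This paper concerns the forced Navier--Stokes system in dimension $n\ge2$,
\begin{equation*}\tag{N-S}
\left\{
\begin{aligned}
&\pt_t u-\Delta u+u\cdot\nabla u+\nabla\pi=\nabla\cdot f &&\text{in }\R^n\times(0,\infty),\\
&\Div u=0 &&\text{in }\R^n\times(0,\infty),\\
&u(\cdot,0)=a &&\text{in }\R^n.
\end{aligned}\right.
\end{equation*}
The unknowns are the velocity $u$ and the pressure $\pi$. The initial velocity $a$ is given, and the tensor $f=(f_{k\ell})$ is a control that we are free to choose.

For $f\equiv0$ and well-localised data, the work of Schonbek \cite{S}, Kajikiya and Miyakawa \cite{KM} and Wiegner \cite{W} led to the bound $\|u(t)\|_2=O(t^{-(n+2)/4})$. The corresponding rate in $L^q$ is $t^{-\alpha_q}$, where
\[
\alpha_q=\frac12+\frac n2\Bigl(1-\frac1q\Bigr),\qquad 1\le q\le\infty .
\]
The expansions of Carpio \cite{C} and of Fujigaki and Miyakawa \cite{FM} explain why this rate is usually not exceeded. Up to an error $o(t^{-\alpha_q})$, the difference $u(t)-e^{t\Delta}a$ is a self-similar field that depends linearly on the matrix $M(u,u)$, where
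\begin{equation}\label{eq:M}
M(u,v)=\int_0^\infty\!\!\!\int_{\R^n}(u\otimes v)(y,s)\dd y\dd s .
\end{equation}
Miyakawa and Schonbek \cite{MS} showed that this field vanishes exactly when $M(u,u)$ is a multiple of the identity. Suitable symmetries of the data guarantee this condition, see \cite{B}.

Brandolese and Okabe \cite{BO1} obtained the same cancellation without symmetry, for data small in $L^n$, by means of a compactly supported force. They solve (N-S) for a sequence of forces, each computed from the matrix \eqref{eq:M} of the preceding solution. A chain of $L^2$-decay estimates, uniform along the sequence, gives convergence. A forced version of the expansion of \cite{FM} and a rescaling then conclude the argument. In \cite{BO2} the same authors simplified this proof, extended the result to data in $\dot B^{-1+n/r}_{r,\infty}\cap\dot H^{-1}$, $n<r<\infty$, and bounded the size of the force. That proof still has two nested iterations, one for each solution and one for the forces. It also propagates bounds in several auxiliary spaces, partly through convolution inequalities in Lorentz spaces.

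We prove the full theorem of \cite{BO1} more directly; the extensions in \cite{BO2} are not considered here. Given a profile $\phi$ of integral one, we solve
\begin{equation}\label{eq:closed}
u(t)=e^{t\Delta}a+\int_0^te^{(t-s)\Delta}\PP\nabla\cdot\bigl[M(u,u)\,\phi-u\otimes u\bigr](s)\dd s,
\end{equation}
where $\PP$ is the Leray projector. This equation involves the future of $u$, but it is quadratic, so the contraction principle applies to it as it does to (N-S). The tensor in brackets has zero integral over space-time, and this is what produces the fast decay.

The idea of placing the control inside the bilinear operator is due to Brandolese and Pageard \cite{BP}, who used it to obtain fast pointwise decay. Their control is built from spatial moments of $u\otimes u$ at each instant, so it is not compactly supported in time, and their data are small in weighted norms. To reach the theorem of \cite{BO1}, we use the space-time integral \eqref{eq:M} and work with the norm
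\[
\sup_{t>0}\Bigl(\|u(t)\|_n+t^{1/2}\|u(t)\|_\infty+\eps(1+t)^{5/8}\|u(t)\|_2\Bigr).
\]
The exponent $5/8$ is far from the optimal decay rate, but any number between $1/2$ and $3/4$ has the two properties we need. Being above $1/2$, it makes $M$ continuous. Being below $3/4$, it lets one inequality of Kato's type \cite{K} handle the three terms together, with a constant independent of $\eps$. A small weight $\eps$, a familiar device for propagating a large norm, then leaves $\|a\|_n$ as the only quantity that must be small. The same inequality also estimates the force, once the profile is dilated as in \cite{BO1}.

Section 2 contains the statement. Section 3 proves three elementary lemmas, and Section 4 deduces the theorem from them.

\section{The main result}

Let $E_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. The kernel $F$ of $e^{t\Delta}\PP\nabla\cdot$ maps matrices to vectors by $(Fh)_j=\sum_{k,\ell}F_{\ell k,j}h_{k\ell}$, where
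\begin{equation}\label{eq:F}
F_{\ell k,j}(x,t)=\delta_{jk}\,\pt_\ell E_t(x)+\int_t^\infty\pt_\ell\pt_k\pt_jE_s(x)\dd s .
\end{equation}
We write
\[
Bh(t)=\int_0^tF(t-s)*h(s)\dd s,\qquad \|u\|_K=\sup_{t>0}\,t^{1/4}\|u(t)\|_{2n}.
\]
A global mild solution of (N-S) is a solution of $u=e^{t\Delta}a+B(f-u\otimes u)$ for all $t>0$. As in \cite{BO1}, uniqueness is understood in a small ball for Kato's norm, namely $\|u\|_K\le1/(2\kappa)$, with the constant $\kappa=\kappa(n)$ of Lemma~\ref{lem:bil}.

\begin{theorem}[Brandolese--Okabe \cite{BO1}]\label{thm}
For each $n\ge2$ there is $\delta=\delta(n)>0$ such that the following holds whenever $a\in L^n_\sigma(\R^n)$, $\int_{\R^n}(1+|x|)|a(x)|\dd x<\infty$ and
\begin{equation}\label{S}\tag{S}
\|a\|_n\le\delta .
\end{equation}
\begin{itemize}
\item[(i)] For some $f\in C_c^\infty\bigl(\R^n\times[0,\infty)\bigr)$, the system {\rm(N-S)} has a unique global mild solution $u\in BC\bigl([0,\infty);L^n_\sigma(\R^n)\bigr)$, and
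\begin{equation}\label{eq:main}
\lim_{t\to\infty}t^{\alpha_q}\|u(t)-e^{t\Delta}a\|_q=0,\qquad1\le q\le\infty .
\end{equation}
If moreover $\int_{\R^n}y_ka(y)\dd y=0$ for $k=1,\dots,n$, then
\begin{equation}\label{eq:rapid}
\lim_{t\to\infty}t^{\alpha_q}\|u(t)\|_q=0,\qquad1\le q\le\infty .
\end{equation}
\item[(ii)] Let $\Psi$ be any bounded measurable function on $\R^n\times[0,\infty)$ with compact support and non-zero integral. For every sufficiently large $R$ there are real numbers $\lambda_{k\ell}$ such that the conclusions of {\rm(i)} hold with
\[
f_{k\ell}(x,t)=\lambda_{k\ell}\,\Psi(x/R,t),\qquad k,\ell=1,\dots,n.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Item (i) follows from (ii) by taking $\Psi$ smooth, so we only prove (ii). The threshold $\delta$ does not depend on $\Psi$.
\end{remark}

\section{Notations and preliminary estimates}

We denote by $\|\cdot\|_q$ the norm of $L^q(\R^n)$, and by $L^n_\sigma(\R^n)$ the space of divergence-free fields in $L^n(\R^n)$. Vectors and matrices carry the Euclidean norm, so that $|u\otimes v|=|u||v|$, and $|F|$ is the operator norm. The constants $c_q$, $\kappa$ and $\mu$ do not depend on $a$, $\Psi$, $\eps$ or $R$. The letter $C$ denotes other constants.

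By \eqref{eq:F} and the bounds $|\pt^\beta E_s(x)|\le C(|x|^2+s)^{-(n+|\beta|)/2}$, the kernel $F$ is continuous on $\R^n\times(0,\infty)$ and satisfies
\[
F(x,t)=t^{-(n+1)/2}F(x/\sqrt t,1),\qquad|F(x,1)|\le C(1+|x|)^{-n-1}.
\]
Consequently, for $1\le q\le\infty$, the map $(y,t)\mapsto F(\cdot-y,t)$ is continuous from $\R^n\times(0,\infty)$ to $L^q$, and
\begin{equation}\label{eq:Fq}
\|F(t)\|_q=c_q\,t^{-\alpha_q}.
\end{equation}

The first lemma is classical, see \cite{DZ}.

\begin{lemma}\label{lem:heat}
Let $\Div a=0$, $\int_{\R^n}(1+|y|)|a(y)|\dd y<\infty$ and $1\le q\le\infty$. Then $t^{\alpha_q}\|e^{t\Delta}a\|_q$ is bounded for $t>0$. If the first-order moments of $a$ vanish, it tends to $0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
An integrable divergence-free field has zero integral. Hence
\[
e^{t\Delta}a(x)=\int_{\R^n}\bigl[E_t(x-y)-E_t(x)\bigr]a(y)\dd y
=-\int_{\R^n}\!\int_0^1\bigl(y\cdot\nabla E_t(x-\theta y)\bigr)a(y)\dd\theta\dd y ,
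\]
and the bound follows from $\|\nabla E_t\|_q=t^{-\alpha_q}\|\nabla E_1\|_q$. If the moments vanish, we may subtract $\nabla E_t(x)$ from $\nabla E_t(x-\theta y)$. This gives
\[
t^{\alpha_q}\|e^{t\Delta}a\|_q\le\int_{\R^n}\!\int_0^1\bigl\|\nabla E_1(\cdot-\theta y/\sqrt t)-\nabla E_1\bigr\|_q\,|y||a(y)|\dd\theta\dd y,
\]
which tends to $0$ by dominated convergence.
\end{proof}

Given $\eps>0$, let $X$ be the Banach space of measurable functions (scalar or vector-valued) on $\R^n\times(0,\infty)$ with finite norm
\[
\|u\|_X=\sup_{t>0}N_t\bigl(u(t)\bigr),\qquad
N_t(w)=\|w\|_n+t^{1/2}\|w\|_\infty+\eps(1+t)^{5/8}\|w\|_2 .
\]
Since $\|w\|_{2n}^2\le\|w\|_n\|w\|_\infty$ and $\int_0^\infty(1+t)^{-5/4}\dd t=4$, we have
\begin{equation}\label{eq:emb}
\|u\|_K\le\|u\|_X,\qquad
|M(u,v)|\le\int_0^\infty\|u(t)\|_2\|v(t)\|_2\dd t\le4\eps^{-2}\|u\|_X\|v\|_X .
\end{equation}

\begin{lemma}\label{lem:bil}
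There is $\kappa=\kappa(n)$, independent of $\eps$, such that the pointwise bound $|h|\le|u||v|$ implies
\[
\|Bh\|_X\le\kappa\|u\|_K\|v\|_X\qquad\text{and}\qquad\|Bh\|_K\le\kappa\|u\|_K\|v\|_K .
\]
\end{lemma}

\begin{proof}
Let $p=2n/(2n-1)$, so that $\alpha_p=3/4$. For $2\le q\le\infty$, the inequalities of Young and H\"older give
\[
\|F(t-s)*h(s)\|_q\le c_p(t-s)^{-3/4}\|u(s)\|_{2n}\|v(s)\|_q .
\]
Integrating and putting $s=\sigma t$, we obtain
\begin{equation}\label{eq:key}
\|Bh(t)\|_q\le c_p\|u\|_K\int_0^1(1-\sigma)^{-3/4}\sigma^{-1/4}\|v(\sigma t)\|_q\dd\sigma .
\end{equation}
For $0<\sigma\le1$ we have $N_t(w)\le\sigma^{-5/8}N_{\sigma t}(w)$, and therefore $N_t(v(\sigma t))\le\sigma^{-5/8}\|v\|_X$. Thus \eqref{eq:key} with $q=n,\infty,2$ yields the first estimate, with
\[
\kappa=c_p\int_0^1(1-\sigma)^{-3/4}\sigma^{-7/8}\dd\sigma<\infty .
\]
The second is \eqref{eq:key} with $q=2n$, because $t^{1/4}\|v(\sigma t)\|_{2n}\le\sigma^{-1/4}\|v\|_K$.
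\end{proof}

The last lemma is the dominated convergence argument behind the expansions in \cite{C,FM} and \cite[Section 4]{BO2}. We only need the case of a source with zero integral.

\begin{lemma}\label{lem:zero}
If $h\in L^1\bigl(\R^n\times(0,\infty)\bigr)$ has zero integral, then
\[
\lim_{t\to\infty}t^{\alpha_q}\biggl\|\int_0^{t/2}F(t-s)*h(s)\dd s\biggr\|_q=0,\qquad1\le q\le\infty .
\]
\end{lemma}

\begin{proof}
By the assumption on $h$, the integral inside the norm equals
\[
\int_0^{t/2}\!\!\!\int_{\R^n}\bigl[F(\cdot-y,t-s)-F(\cdot,t)\bigr]h(y,s)\dd y\dd s
-F(\cdot,t)\int_{t/2}^\infty\!\int_{\R^n}h(y,s)\dd y\dd s .
\]
The second term is $o(t^{-\alpha_q})$ in $L^q$ by \eqref{eq:Fq}. By scaling, the norm of the first is at most
\[
t^{-\alpha_q}\int_0^{t/2}\!\!\!\int_{\R^n}\bigl\|F(\cdot-y/\sqrt t,1-s/t)-F(\cdot,1)\bigr\|_q\,|h(y,s)|\dd y\dd s .
\]
The norm under the integral is uniformly bounded for $s\le t/2$, and it tends to $0$ for each fixed $(y,s)$. Dominated convergence completes the proof.
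\end{proof}

\section{Proof of Theorem \ref{thm}}

We set
\begin{equation}\label{eq:delta}
\mu=2^{(n+3)/2}c_1,\qquad\delta=\min\Bigl\{\frac1{32\kappa},\frac1{8\mu}\Bigr\}.
\end{equation}
Let $a$ and $\Psi$ be as in the theorem. After multiplying $\Psi$ by a constant, we may assume that its integral is $1$. Fix $\rho,T>0$ such that $\Psi$ is supported in $\{|x|\le\rho\}\times[0,T]$.

\subsection{Construction of the force and of the solution}

\paragraph{Choice of $\eps$.}
We have $a\in L^1\cap L^n\subset L^2$ and $\alpha_2>5/8$. By Lemma~\ref{lem:heat}, the function $(1+t)^{5/8}\|e^{t\Delta}a\|_2$ is bounded, so we can fix $\eps>0$ such that its product with $\eps$ is at most $\delta$. Young's inequality bounds both $\|e^{t\Delta}a\|_n$ and $t^{1/2}\|e^{t\Delta}a\|_\infty$ by $\|a\|_n$. Hence, by \eqref{S},
\begin{equation}\label{eq:lin}
\|e^{t\Delta}a\|_X\le3\delta .
\end{equation}

\paragraph{Choice of $R$.}
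For $R\ge1$, let $\phi(x,t)=R^{-n}\Psi(x/R,t)$, which has integral $1$. Let $\chi$ be the indicator function of $\{|x|\le\rho R\}\times[0,T]$, so that $\phi=\chi\phi$. With $C$ independent of $R$, we have
\[
\|\chi\|_K\le CR^{1/2},\qquad\|\phi\|_X\le CR^{-n/2},
\]
the latter because $\|\phi(t)\|_q=R^{-n(1-1/q)}\|\Psi(t)\|_q$ and $X$ only involves exponents $q\ge2$. Since $n\ge2$, every sufficiently large $R$ satisfies
\begin{equation}\label{eq:R}
4\eps^{-2}\|\chi\|_K\|\phi\|_X\le1 .
\end{equation}
We fix such an $R$.

\paragraph{The fixed point.}
Define the bilinear map
\[
Q(u,v)=B\bigl(M(u,v)\,\phi-u\otimes v\bigr).
\]
We apply Lemma~\ref{lem:bil} to the products $\chi\phi$ and $u\otimes v$, and then use \eqref{eq:emb} and \eqref{eq:R}:
\[
\|Q(u,v)\|_X\le\kappa|M(u,v)|\,\|\chi\|_K\|\phi\|_X+\kappa\|u\|_K\|v\|_X\le2\kappa\|u\|_X\|v\|_X .
\]
By \eqref{eq:lin} and \eqref{eq:delta}, the map $u\mapsto e^{t\Delta}a+Q(u,u)$ sends the ball $\|u\|_X\le4\delta$ into itself, since $3\delta+32\kappa\delta^2\le4\delta$. Its Lipschitz constant there is at most $16\kappa\delta\le1/2$. Let $u$ be its fixed point, and put
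\[
f=M(u,u)\,\phi,\qquad h=f-u\otimes u .
\]
Then $u=e^{t\Delta}a+Bh$, so $u$ is a global mild solution of (N-S). The force has the required form, with $(\lambda_{k\ell})=R^{-n}M(u,u)$. Finally, $h$ is integrable over space-time by \eqref{eq:emb}, and its integral is $M(u,u)-M(u,u)=0$.

\subsection{Asymptotic behavior of $u(t)$ as $t\to\infty$}

Let $t>2T$ and split the integral $Bh(t)$ at $s=t/2$. Lemma~\ref{lem:zero} applies to the first half. On the second half $f$ vanishes, and $\int_{t/2}^t\|F(t-s)\|_1\dd s=c_1\sqrt{2t}$. Using $t\le2s$ and $\alpha_q+\frac12\le\frac{n+2}2$, we obtain, as $t\to\infty$,
\begin{equation}\label{eq:split}
t^{\alpha_q}\|u(t)-e^{t\Delta}a\|_q\le o(1)+\mu\sup_{t/2\le s\le t}s^{\alpha_q+1/2}\|u(s)\|_{2q}^2 .
\end{equation}

For $q=1$, the expression under the supremum is $s\|u(s)\|_2^2=O(s^{-1/4})$, because $u\in X$. This proves \eqref{eq:main} for $q=1$.

For $q=\infty$, let
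\[
G(t)=\sup_{0<s\le t}s^{\alpha_\infty}\|u(s)\|_\infty .
\]
Since $s^{1/2}\|u(s)\|_\infty\le4\delta$, the nondecreasing function $G$ is finite, and the last term in \eqref{eq:split} is at most $4\delta\mu\,G(t)\le G(t)/2$. By Lemma~\ref{lem:heat}, there are $t_0$ and $C$ such that
\[
t^{\alpha_\infty}\|u(t)\|_\infty\le C+\tfrac12G(t),\qquad t\ge t_0 .
\]
Hence $G(t)\le G(t_0)+C+\frac12G(t)$ for $t\ge t_0$, and $G$ is bounded. The expression under the supremum in \eqref{eq:split} is therefore $O(s^{1/2-\alpha_\infty})=O(s^{-n/2})$. This proves \eqref{eq:main} for $q=\infty$.

The other values of $q$ follow from $\|w\|_q\le\|w\|_1^{1/q}\|w\|_\infty^{1-1/q}$, as $\alpha_q$ is affine in $1/q$. If the first-order moments of $a$ vanish, \eqref{eq:main} and Lemma~\ref{lem:heat} give \eqref{eq:rapid}.

\subsection{Completion of the proof}

It remains to check uniqueness and continuity, by the usual arguments for Kato's solutions. We have $\|u\|_K\le4\delta\le1/(8\kappa)$. If $v$ is a mild solution with the same $a$ and $f$, and $\|v\|_K\le1/(2\kappa)$, then Lemma~\ref{lem:bil} gives
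\[
\|u-v\|_K\le\kappa\bigl(\|u\|_K+\|v\|_K\bigr)\|u-v\|_K\le\tfrac58\|u-v\|_K .
\]
Thus $v=u$.

The field $u$ is bounded in $L^n$, and it is divergence-free because $\sum_j\pt_jF_{\ell k,j}=0$. Next, $\|h(s)\|_n\le Cs^{-1/2}$. So $Bh$ is the limit in $L^n$, uniformly in $t>0$, of the integrals $\int_0^{\theta t}F(t-s)*h(s)\dd s$ as $\theta\uparrow1$. These are continuous in $t>0$ by dominated convergence, and hence so is $u$.

At $t=0$, let $L=\limsup_{t\to0}t^{1/4}\|u(t)\|_{2n}\le1/(8\kappa)$. As $t\to0$, we have $t^{1/4}\|e^{t\Delta}a\|_{2n}\to0$, by density of $L^n\cap L^{2n}$ in $L^n$, and $\|Bf(t)\|_{2n}=O(t^{1/2})$. Apply Lemma~\ref{lem:bil} to $u$ truncated to the time interval $(0,\tau]$, and let $\tau\to0$. This gives $L\le\kappa L^2$, so $L=0$. Therefore
\[
\|u(t)-e^{t\Delta}a\|_n\le\pi c_1\sup_{0<s\le t}s^{1/2}\bigl(\|f(s)\|_n+\|u(s)\|_{2n}^2\bigr)\longrightarrow0\qquad(t\to0).
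\]
Thus $u\in BC\bigl([0,\infty);L^n_\sigma(\R^n)\bigr)$ with $u(0)=a$, and Theorem~\ref{thm} is proved.\qed

\end{document}
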